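\documentclass{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Om}{{\Omega}}
\newcommand{\om}{{\omega}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\del}{{\delta}}
\newcommand{\Del}{{\Delta}}
\newcommand{\gam}{{\gamma}}
\newcommand{\Gam}{{\Gamma}}
\newcommand{\Sig}{{\Sigma}}
\newcommand{\sig}{{\sigma}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\ka}{{\kappa}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbI}{{\mathbb I}}
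\newcommand{\Geo}{{\operatorname{Geo}}}
\newcommand{\dtv}{d_{TV}}

\begin{document}
\title[Returns until a hazard]{Geometric law for numbers of returns\\ until a hazard with and without mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an ergodic shift we count the visits to a set $U$ which precede the first visit to a set $V$, with no restriction on the ratio of their probabilities. Let the shift be noninvertible and let $U,V$ be cylinders around two typical points, whose lengths tend to infinity independently. We prove that the count is asymptotically geometric in total variation if and only if hitting times of typical cylinders are asymptotically exponential. No mixing is assumed here. The geometric law follows for all weak Bernoulli measures and for $\al$-mixing measures with $\sum\al(n)/n<\infty$, and for countable alphabets the last condition is optimal. For arbitrary unions of cylinders we obtain an estimate under $\phi$-mixing which implies that of Kifer and Yang and needs no mixing rate, as well as a limit theorem under $\al$-mixing.
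\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Take independent identically distributed random variables $\xi_0,\xi_1,\dots$ and two disjoint sets $U,V$ of values, having probabilities $P(U),P(V)>0$. If all terms lying outside $U\cup V$ are deleted, the remaining ones are still independent, and each belongs to $V$ with probability
\[
\rho=\frac{P(V)}{P(U)+P(V)}.
\]
Hence the number $\Sig_{U,V}$ of visits to $U$ before the first visit to the ``hazard'' $V$ is geometric with the parameter $\rho$. This argument does not involve any time scale, and the size of $P(U)/P(V)$ is irrelevant to it.

For dependent sequences the geometric law becomes a limit theorem for small sets. Kifer and Rapaport \cite{KR} proved it under $\psi$-mixing, allowing also multiple returns. Kifer and Yang \cite[Theorem 2.1]{KY} estimated the total variation distance between the distribution of $\Sig_{U,V}$ and the geometric one for unions of cylinders in a $\phi$-mixing shift. They deduced the limit law for typical cylinders of lengths $n$ and $n+o(n)$, assuming exponential $\phi$-mixing and finite entropy. Later Kifer \cite{Ki} treated more general observation times and summable $\phi$, with $P(U)/P(V)$ bounded away from zero and infinity. These proofs compare the whole record of visits during a time $M\gg1/P(V)$ with an independent sequence. As a result, the mixing coefficient enters the error multiplied by $M$.

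Here we work instead with the process induced on $U\cup V$. This removes the factor $M$, and with it the need for a mixing rate and for comparable probabilities (Theorems \ref{thmphi} and \ref{thmal}). For typical cylinders we can dispense with mixing altogether. Theorem \ref{thmeq} says that for a noninvertible ergodic shift the geometric law holds in total variation, with no relation between the two lengths, exactly when hitting times obey the exponential law. Moreover, a weak law of large numbers for the visits already suffices. Theorem \ref{thmrate} then gives the geometric law for all weak Bernoulli measures and determines precisely which rates of $\al$-mixing guarantee it on a countable alphabet. When $P(V)\ll P(U)$ the variable $\Sig_{U,V}$ is spread over about $1/\rho$ integers, so these statements are local limit theorems. They do not follow formally from weak limits of hitting times, as Proposition \ref{propinv} shows.

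There is a large literature on visits to small sets. Exponential laws were proved by Hirata, Saussol and Vaienti \cite{HSV} and, for all $\al$-mixing processes but with a correcting factor in the time scale, by Abadi and Saussol \cite{AS1}. By \cite{AS2} this factor tends to one almost surely if $\al$ decays polynomially. For compound Poisson laws see \cite{GHV,HP}. The spatiotemporal limit theorems of P\`ene and Saussol \cite{PS} and of Zweim\"uller \cite{Z2} yield, under their hypotheses, the geometric law for sets of comparable size, and in \cite{Z2} mixing is replaced by a compactness condition. Local limit theorems for the hitting times themselves are proved in \cite{AZ}. Our proof of Theorem \ref{thmeq} uses an idea of Downarowicz and Lacroix \cite{DL}, who regarded the occurrences of a word as a thinning of the occurrences of a shorter one in order to show that most long words do not repel when the entropy is positive.

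The paper is organized as follows. Section \ref{sec2} contains the setup and the statements, and Section \ref{sec3} some general lemmas. Unions of cylinders are treated in Section \ref{sec4} and typical cylinders in Sections \ref{sec5} and \ref{sec6}. In Section \ref{sec7} we construct two counterexamples, and Section \ref{sec8} gives applications.

\section{Preliminaries and main results}\label{sec2}
\subsection{Symbolic setup}
Let $\cA$ be a finite or countable alphabet, $T$ the left shift on $\Om=\cA^\bbN$, where $\bbN=\{0,1,\dots\}$, and $P$ an ergodic $T$-invariant probability. The coordinates $\om_i$, $m\le i\le n$, generate the $\sig$-algebra $\cF_{m,n}$, and $\cF=\cF_{0,\infty}$. The cylinder given by a word $w$ is denoted by $[w]$, the length of a cylinder $A$ by $|A|$, and $A_n^\xi=[\xi_0\dots\xi_{n-1}]$. We write $P_A$ and $E_A$ for the probability and the expectation conditioned on $A$. Recall (see \cite{Br}) the coefficients
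\[
\phi(n)=\sup|P_\Gam(\Gam')-P(\Gam')|,\qquad
\al(n)=\sup|P(\Gam\cap\Gam')-P(\Gam)P(\Gam')|,
\]
where the suprema are over $m\ge0$, $\Gam\in\cF_{0,m}$ with $P(\Gam)>0$, and $\Gam'\in\cF_{m+n,\infty}$. The total variation distance is $\dtv(\mu,\nu)=\sup_\Gam|\mu(\Gam)-\nu(\Gam)|$. The coefficient $\be(n)$ is the supremum over $m$ of this distance between the joint law of $(\om_i)_{i\le m}$ and $(\om_i)_{i\ge m+n}$ and the product of their laws. We have $\al\le\be\le\phi$. The measure is $\phi$-mixing, $\al$-mixing or weak Bernoulli if $\phi$, $\al$ or $\be$, respectively, tends to zero.

For $A\in\cF$ put
\[
\tau_A(\om)=\min\{k\ge1:T^k\om\in A\},\qquad N_A(L)=\sum_{j=0}^{L-1}\bbI_A\circ T^j.
\]
Throughout, $U$ and $V$ are disjoint sets of positive probability, $W=U\cup V$ and $\rho=P(V)/P(W)$. As in \cite{KY}, $\Sig_{U,V}=N_U(\tau_V)$ and $\Geo(\rho)\{k\}=\rho(1-\rho)^k$ for $k\in\bbN$. Writing $\cL$ for the distribution under $P$, we set
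\[
\Del(U,V)=\dtv(\cL(\Sig_{U,V}),\Geo(\rho)).
\]

\begin{theorem}\label{thmphi}
Let $U\in\cF_{0,n-1}$ and $V\in\cF_{0,m-1}$. Then for every integer $g\ge0$,
\begin{equation}\label{b1}
\Del(U,V)\le P(V)+3\phi(g+1)+2(1-\rho)P_U\{\tau_W<n+g\}+P_V\{\tau_W<m+g\}
\end{equation}
and
\begin{multline}\label{b2}
\Del(U,V)\le P(V)+4\phi(g+1)+2(1-\rho)P_U\{\tau_W<n+g\}+2(n+g)P(U)\\
+2P_V\{\tau_V<m+g\}+3\rho E_VN_U(m+g).
\end{multline}
\end{theorem}

The second estimate remains useful when $m$ is so large that the words forming $V$ contain many copies of $U$.

\begin{remark}
(i) Let $\ka=\ka_{U,V}=\min\{j\ge1:W\cap T^{-j}W\ne\emptyset\}$ and $s=\max(n,m)$. For $R\ge s$ and $0\le r<\min(n,m)$ the set $W\cap\{\tau_W<R\}$ is contained in $\bigcup_{\ka\le j<R}T^{-j-r}T^rW\in\cF_{\ka+r,\infty}$. So \eqref{b1} with $g=R-s$ gives
\[
\Del(U,V)\le P(V)+3\phi(R-s)+3\phi(\ka+r-s)+3R(P(T^rU)+P(T^rV)),
\]
where $\phi(j)=1$ for $j\le0$. The bound in \cite[Theorem 2.1]{KY} contains the terms $2(1-P(V))^{M+1}$, $12MRP(W)^2$, $12M\phi(R-s)$ and
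\[
16MRP(W)\big(P(T^rU)+P(T^rV)+\phi(\ka+r-s)\big).
\]
It can be less than one only if $MP(V)>1/4$, and then it exceeds ours term by term. Thus \eqref{b1} implies that theorem.

(ii) The dependence on $\phi$ is optimal up to a constant factor. Concatenate the blocks $0$, $u0^g$, $v0^g$, choosing them with probabilities $1-2\del,\del,\del$, except that after $u0^g$ the same block is forced with probability $\ve\in(0,1)$. Take the stationary version, $U=[u]$ and $V=[v]$. The last two terms of \eqref{b1} vanish. Given any past, with probability at least $1-\ve$ the future consists of at most $g$ zeros followed by a fresh start. Hence $\phi(1)\le\ve+o(1)$ as $\del\to0$. But $P\{\Sig_{U,V}=0\}\to1/2$ and $\rho\to(1-\ve)/(2-\ve)$, so that $\liminf\Del(U,V)\ge\ve/4$.
\end{remark}

Let $A_l$ be a sequence of sets with $0<P(A_l)\to0$, and put
\[
D_A(t)=E\big|t^{-1}N_A(\lceil t/P(A)\rceil)-1\big|.
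\]
We say that the sequence
\begin{itemize}
\item obeys the \emph{exponential law} if $P\{\tau_{A_l}>t/P(A_l)\}\to e^{-t}$ for all $t>0$;
\item obeys the \emph{law of large numbers} if $\lim_{t\to\infty}\limsup_lD_{A_l}(t)=0$;
\item has \emph{no short returns} if $\lim_{\ve\to0}\limsup_lP_{A_l}\{\tau_{A_l}\le\ve/P(A_l)\}=0$.
\end{itemize}

\begin{theorem}\label{thmal}
Let $P$ be $\al$-mixing, and let $U_l\in\cF_{0,n_l-1}$ and $V_l\in\cF_{0,m_l-1}$ satisfy $n_lP(U_l)+m_lP(V_l)\to0$. If the sequences $V_l$ and $U_l\cup V_l$ have no short returns, then $\Del(U_l,V_l)\to0$.
\end{theorem}

\subsection{Typical cylinders without mixing}
We call $P$ \emph{noninvertible} if $\om_0$ is not almost surely a function of $(\om_1,\om_2,\dots)$. When $-\sum_aP([a])\ln P([a])<\infty$, this just means that the shift has positive entropy. The following is our main result.

\begin{theorem}\label{thmeq}
For an ergodic noninvertible $P$ the following are equivalent.
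\begin{enumerate}
\item[(a)] For $P\times P$-a.e. $(\xi,\eta)$,
\begin{equation}\label{geo}
\lim_{N\to\infty}\ \sup_{n,m\ge N}\Del(A_n^\xi,A_m^\eta)=0.
\end{equation}
\item[(b)] For a.e. $\xi$ the sequence $A_n^\xi$ obeys the exponential law.
\item[(c)] For a.e. $\xi$, $\limsup_nP\{\tau_{A_n^\xi}>1/P(A_n^\xi)\}\le e^{-1}$.
\item[(d)] For a.e. $\xi$ the sequence $A_n^\xi$ obeys the law of large numbers.
\end{enumerate}
\end{theorem}

These properties can fail even for a shift isomorphic to a Bernoulli one, by \cite[Example 2]{DL}. The assumption of noninvertibility cannot be dropped.

\begin{proposition}\label{propinv}
There is an ergodic $P$ on a countable alphabet which satisfies (b), while for $P\times P$-a.e. $(\xi,\eta)$,
\[
\liminf_{n\to\infty}\liminf_{m\to\infty}\Del(A_n^\xi,A_m^\eta)\ge e^{-1}.
\]
\end{proposition}

\subsection{The optimal mixing rate}
The first part of the next theorem removes from \cite[Corollary 2.2]{KY} the mixing rate, the entropy condition and the relation between the lengths, and it weakens the type of mixing.

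\begin{theorem}\label{thmrate}
(i) Suppose that $P$ is not a point mass and that either $P$ is weak Bernoulli or $\sum_n\al(n)/n<\infty$. Then \eqref{geo} holds for $P\times P$-a.e. $(\xi,\eta)$.

(ii) Let $a(n)\downarrow0$ and $\sum_na(n)/n=\infty$. Then there is a measure $P$ on a countable alphabet with $\al(n)\le a(n)$ for all $n\geq1$ such that for $P\times P$-a.e. $(\xi,\eta)$,
\[
\limsup_{n\to\infty}\Del(A_n^\xi,A_n^\eta)=1.
\]
\end{theorem}

Both of our counterexamples use infinitely many letters. We do not claim that the condition $\sum\al(n)/n<\infty$ is optimal for finite alphabets, where Theorem \ref{thmeq} reduces the question to the exponential law.

\section{Some auxiliary lemmas}\label{sec3}

Put $\sig_A(\om)=\min\{k\ge0:T^k\om\in A\}$. By invariance,
\[
P\{\tau_A>L\}=P\{\sig_A\ge L\}=P\{N_A(L)=0\},
\]
and each value of $\tau_A$ or $\sig_A$ has probability at most $P(A)$. The variable $Z=N_U(\sig_V)$ is finite a.e. and coincides with $\Sig_{U,V}$ outside $V$. It satisfies
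\begin{equation}\label{Z}
Z=0\ \text{ on }V,\qquad Z=1+Z\circ T\ \text{ on }U,\qquad Z=Z\circ T\ \text{ outside }W.
\end{equation}
Let $q$ and $p$ be the laws of $Z$ under $P$ and $P_W$. For $A=U,V$ let $q_A$ be the law of $Z\circ T$ under $P_A$.

The inequality \eqref{pek} below is essentially the geometric approximation bound of Pek\"oz \cite{Pe}, applied to the process induced on $W$; compare also \cite[Theorem 2.1]{HSV}.

\begin{lemma}\label{lemind}
We have $p=(1-\rho)q_U+\rho q_V$ and $\rho=p(0)\ge p(1)\ge\dots$. Moreover,
\begin{gather}
\dtv(p,\Geo(\rho))\le\dtv(p,q_V),\label{pek}\\
\Del(U,V)\le P(V)+2(1-\rho)\dtv(q_U,q)+\dtv(q_V,q).\label{basic}
\end{gather}
\end{lemma}
\begin{proof}
The variables $Z$ and $Z\circ T$ have the same law under $P$ and agree outside $W$. So they have the same law under $P_W$, which is the first assertion. By \eqref{Z}, $p(0)=\rho$ and
\[
p(k+1)=(1-\rho)q_U(k)=p(k)-\rho q_V(k).
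\]
Thus $p$ is nonincreasing, and $e=p-\Geo(\rho)$ satisfies $e(0)=0$ and
\[
e(k+1)=(1-\rho)e(k)+\rho(p(k)-q_V(k)).
\]
Summing absolute values we get $\|e\|_1\le(1-\rho)\|e\|_1+\rho\|p-q_V\|_1$, which is \eqref{pek}. Consequently,
\begin{equation}\label{tri}
\Del(U,V)\le P(V)+\dtv(q,p)+\dtv(p,q_V).
\end{equation}
Since
\begin{equation}\label{pq}
\dtv(q,p)\le(1-\rho)\dtv(q_U,q)+\rho\dtv(q_V,q)
\end{equation}
and $\dtv(p,q_V)=(1-\rho)\dtv(q_U,q_V)$, the triangle inequality gives \eqref{basic}.
\end{proof}

Next, let $P(A_l)\to0$. Cutting $[0,L_l)$ into blocks of length $\lceil t/P(A_l)\rceil$ and a shorter remainder, we see that if $\limsup_lD_{A_l}(t)\le\del$ and $\liminf_lL_lP(A_l)\ge t/\del$, then
\begin{equation}\label{sub}
\limsup_lE\Big|\frac{N_{A_l}(L_l)}{L_lP(A_l)}-1\Big|\le3\del.
\end{equation}
In particular, the law of large numbers holds as soon as $\inf_t\limsup_lD_{A_l}(t)=0$. From now on we often suppress the index $l$.

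\begin{lemma}\label{lemcrit}
Consider a sequence of pairs $U,V$ with $P(W)\to0$ and $\rho\to\rho_\infty\in[0,1]$. Assume that
\begin{enumerate}
\item[(i)] if $\rho_\infty<1$, then $\dtv(q_U,q)\to0$;
\item[(ii)] if $\rho_\infty>0$, then $\dtv(q_V,q)\to0$;
\item[(iii)] if $\rho_\infty=0$, then the sets $V$ obey the exponential law and the sets $U$ obey the law of large numbers.
\end{enumerate}
Then $\Del(U,V)\to0$.
\end{lemma}
\begin{proof}
For $\rho_\infty>0$ use \eqref{basic}. Let $\rho_\infty=0$. Then $\dtv(q,p)\to0$ by \eqref{pq}. By \eqref{sub}, $\rho N_U(\lceil t/P(V)\rceil)\to t$ in probability for each $t>0$, and by monotonicity this convergence is uniform on bounded intervals of $t$. Since $P(V)\sig_V$ is asymptotically standard exponential, so is $\rho Z=\rho N_U(\sig_V)$, first under $P$ and hence under $P_W$.

Thus the distributions with densities $f(x)=\rho^{-1}p(\lfloor x/\rho\rfloor)$ converge weakly to the exponential one. These densities are nonincreasing by Lemma \ref{lemind}, so
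\[
\frac1h\int_x^{x+h}f\le f(x)\le\frac1h\int_{x-h}^xf\qquad(0<h<x).
\]
It follows that $f(x)\to e^{-x}$ for every $x>0$, and then in $L^1$ by Scheff\'e's lemma. The same holds with $\Geo(\rho)$ in place of $p$. Hence $\dtv(p,\Geo(\rho))\to0$.
\end{proof}

The next lemma is the usual block argument (cf. \cite{AS1}). It uses the bound
\begin{equation}\label{multi}
E(N_A(L)-1)_+\le LP(A)P_A\{\tau_A<L\},
\end{equation}
which holds because each visit in $[0,L)$ but the last is followed by another one in less than $L$ steps.

\begin{lemma}\label{lemblock}
Let $P$ be $\al$-mixing, $A_l\in\cF_{0,n_l-1}$ and $n_lP(A_l)\to0$. If $A_l$ has no short returns, then it obeys the exponential law and the law of large numbers.
\end{lemma}
\begin{proof}
Put $\del(\ve)=\limsup_lP_A\{\tau_A\le\ve/P(A)\}$. Fix $\ve\in(0,1)$ and let
\[
L=\lfloor\ve/P(A)\rfloor,\qquad s=L+n+\lceil P(A)^{-1/2}\rceil,\qquad \Gam_i=\{N_A(L)\circ T^{is}\ge1\}.
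\]
Then $sP(A)\to\ve$. For fixed $J$ the events $\Gam_0,\dots,\Gam_{J-1}$ are asymptotically independent, and the probability of a visit to $A$ during one of the intervals $[is+L,(i+1)s)$, $i<J$, tends to zero. By \eqref{multi}, all limit points of $P(\Gam_i)$ lie in $[\ve(1-\del(\ve)),\ve]$. Taking $\ve=t/J$, we find that the limit points of $P\{\tau_A>t/P(A)\}$ lie between $(1-t/J)^J$ and $(1-(1-\del(t/J))t/J)^J$. Letting $J\to\infty$ gives the exponential law.

Further, $N_A(Js)\ge\sum_{i<J}\bbI_{\Gam_i}$, and the variance of this sum is at most $J\ve+o(1)$. Since $E|X-1|=2E(1-X)_++EX-1$ for any integrable $X$, we obtain
\[
\limsup_lD_A(J\ve)\le2\del(\ve)+2(J\ve)^{-1/2}.
\]
The right hand side can be made arbitrarily small.
\end{proof}

\section{Proof of Theorems \ref{thmphi} and \ref{thmal}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thmphi}]
Write $\phi=\phi(g+1)$. By \eqref{Z}, $Z\circ T=Z\circ T^{n+g}$ on $\{\tau_W\ge n+g\}$. The variable $Z\circ T^{n+g}$ is $\cF_{n+g,\infty}$-measurable, so its law under $P_U$ is within $\phi$ of $q$. The same argument applies to $V$, and therefore
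\begin{equation}\label{qA}
\begin{aligned}
\dtv(q_U,q)&\le\phi+P_U\{\tau_W<n+g\},\\
\dtv(q_V,q)&\le\phi+P_V\{\tau_W<m+g\}.
\end{aligned}
\end{equation}
Now \eqref{b1} follows from \eqref{basic}.

Put $a=m+g$, $b=a+n+g-1$ and $J=N_U(a)$. We have
\begin{equation}\label{split}
P_V\{\tau_W<a\}\le P_V\{\tau_V<a\}+E_VJ,
\end{equation}
so for $\rho>1/2$ the estimate \eqref{b2} follows from \eqref{b1}. Assume that $\rho\le1/2$. On $V$ we have $Z\circ T=J+Z\circ T^b$ unless $\tau_V<a$ or $W$ is visited during $[a,b)$. The last event belongs to $\cF_{a,\infty}$, and so its $P_V$-probability is at most $\phi+(b-a)P(W)\le\phi+2(n+g)P(U)$. Each set $V\cap\{J=j\}$ belongs to $\cF_{0,a+n-2}$, so conditionally on it the law of $Z\circ T^b$ is within $\phi$ of $q$. Thus, if $\nu$ is the law of $J$ under $P_V$,
\[
\dtv(q_V,\nu*q)\le2\phi+2(n+g)P(U)+P_V\{\tau_V<a\}.
\]
Since $p$ is nonincreasing, its distance from its translate by $j$ is $\sum_{k<j}p(k)\le j\rho$. Hence $\dtv(\nu*q,p)\le\dtv(q,p)+\rho E_VJ$, and by \eqref{tri},
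\[
\Del(U,V)\le P(V)+2\dtv(q,p)+2\phi+2(n+g)P(U)+P_V\{\tau_V<a\}+\rho E_VJ.
\]
Finally, \eqref{pq}, \eqref{qA} and \eqref{split} give
\[
\dtv(q,p)\le\phi+(1-\rho)P_U\{\tau_W<n+g\}+\tfrac12P_V\{\tau_V<a\}+\rho E_VJ,
\]
and \eqref{b2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmal}]
We claim that for every $L\ge1$,
\begin{equation}\label{alb}
\dtv(q_U,q)\le2P_U\{\tau_W<n+2L\}+\frac{\al(L)}{LP(U)}.
\end{equation}
Let $s=n+2L$, $C\subset\bbN$ and $\Gam=\{Z\circ T^s\in C\}$. For $0\le j<L$ we have $Z\circ T^{j+1}=Z\circ T^s$ on $T^{-j}(U\cap\{\tau_W\ge s\})$. Summing over $j$, we get
\[
|LP(U)q_U(C)-E(N_U(L)\bbI_\Gam)|\le LP(U)P_U\{\tau_W<s\}.
\]
Write $N_U(L)=\bbI_{\{N_U(L)\ge1\}}+(N_U(L)-1)_+$. Using the definition of $\al$ for the first term and \eqref{multi} for the second, we obtain
\[
|E(N_U(L)\bbI_\Gam)-LP(U)q(C)|\le\al(L)+LP(U)P_U\{\tau_W<s\}.
\]
This proves \eqref{alb}. The same estimate holds with $V,m$ in place of $U,n$.

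Passing to subsequences, we may assume that $\rho\to\rho_\infty$. If $\rho_\infty<1$, take $L=\lceil\ve/P(W)\rceil$. Then $nP(W)\to0$, and the right hand side of \eqref{alb} is at most
\[
2(1-\rho)^{-1}P_W\{\tau_W\le3\ve/P(W)\}+o(1).
\]
As $\ve$ is arbitrary, condition (i) of Lemma \ref{lemcrit} holds, and (ii) is checked in the same way. If $\rho_\infty=0$, then eventually $P_U\{\tau_U\le\ve/P(U)\}\le2P_W\{\tau_W\le2\ve/P(W)\}$. So neither $U$ nor $V$ has short returns, and (iii) follows from Lemma \ref{lemblock}.
\end{proof}

\section{Proof of Theorem \ref{thmeq}}\label{sec5}

In this section $P$ is ergodic and noninvertible. For $w\in\cA^k$ define the function $\gam_w$ by $\gam_w\circ T^k=P([w]\,|\,\cF_{k,\infty})$. Then $\sum_{w\in\cA^k}\gam_w=1$ a.e. and, for $f\ge0$,
\begin{equation}\label{dis}
Ef=\int\sum_{w\in\cA^k}\gam_w(y)f(wy)\,dP(y).
\end{equation}
Put also $G_k(\xi)=\gam_{\xi_0\dots\xi_{k-1}}(T^k\xi)$, which is positive a.e.

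\begin{lemma}\label{lemgam}
The measure $P$ has no atoms, and there is $c>0$ such that for a.e. $y$,
\begin{enumerate}
\item[(i)] $G_k(y)\le e^{-ck}$ for all large $k$;
\item[(ii)] $\liminf_k\max_{w\in\cA^k}\gam_w(y)=0$;
\item[(iii)] $E_{A_n^y}\sum_{w\in\cA^k}|\gam_w-\gam_w(y)|\to0$ as $n\to\infty$, for every $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
An ergodic measure with an atom is carried by a periodic orbit, on which $T$ is invertible. Next, $G_k=\prod_{j<k}G_1\circ T^j$, and noninvertibility means that $P\{G_1<1\}>0$. So (i) follows from the ergodic theorem. By \eqref{dis}, $\ve P\{\max_w\gam_w>\ve\}\le P\{G_k>\ve\}\to0$, which gives (ii). The martingale convergence theorem, applied to $|\gam_w-r|$ for rational $r$, shows that $E_{A_n^y}|\gam_w-\gam_w(y)|\to0$ for a.e. $y$. The sum in (iii) equals $2\sum_w(\gam_w(y)-\gam_w)_+$, so (iii) follows by dominated convergence.
\end{proof}

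As there are no atoms, $P(A_n^\xi)\to0$, almost every point is nonperiodic, and in almost every pair $(\xi,\eta)$ neither point is a shift of the other. For such a pair and any fixed $k$, the sets $U=A_n^\xi$ and $V=A_m^\eta$ are disjoint and
\begin{equation}\label{sep}
\tau_W\ge k\ \text{ on }W,\quad\text{provided $n$ and $m$ are large enough}.
\end{equation}

The implication (b)$\Rightarrow$(c) is trivial. We shall prove that (c)$\Rightarrow$(d), that (d) implies (b) and (a), and that (a)$\Rightarrow$(b).

\begin{lemma}\label{lemlln}
Property (c) implies (d).
\end{lemma}
\begin{proof}
By \eqref{dis}, for a.e. $y$ the inequality in (c) holds at every point $wy$ with $\gam_w(y)>0$. Fix a nonperiodic $y$ with this property and with those in Lemma \ref{lemgam}. Let $J\ge2$ be an integer, $K=J^4$ and $\theta=1-1/J$. Choose $k$ so that $\gam_w(y)\le J^{-5}$ for all $w\in\cA^k$. One of the intervals $(\theta^{i+1}J^{-5},\theta^iJ^{-5}]$, $i\ge0$, contains $\gam_w(y)$ for at least $K$ words, since otherwise $\sum_w\gam_w(y)<KJ^{-5}\sum_i\theta^i=1$. We thus obtain $\gam\le J^{-5}$ and a set $\cW\subset\cA^k$ of exactly $K$ words with
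\[
\theta\gam<\gam_w(y)\le\gam\qquad(w\in\cW).
\]
Put $B=A_n^y$, $L=\lceil1/(\gam P(B))\rceil$ and $N=N_B(L)\circ T^k$. All limits below are taken as $n\to\infty$.

\emph{Step 1. The words preceding the visits to $B$ are almost independent.} Let $s_1>\dots>s_N$ be the times of visits to $B$ in $[k,k+L)$. For large $n$ they are at least $k$ apart. Let $Y_i=\om_{s_i-k}\dots\om_{s_i-1}$ for $i\le N$. For $i>N$ take as $Y_i$ the $i$th term of an auxiliary i.i.d. sequence, independent of $\om$, with the distribution $\pi_y=(\gam_w(y))_{w\in\cA^k}$.

The event $\{i\le N,\,s_i=j\}$ belongs to $\cF_{j,\infty}$. On this event $Y_1,\dots,Y_{i-1}$ are $\cF_{j,\infty}$-measurable, and the conditional law of $Y_i$ given $\cF_{j,\infty}$ is $\pi_{T^j\om}$. Hence the distance between $\cL(Y_1,\dots,Y_i)$ and $\cL(Y_1,\dots,Y_{i-1})\times\pi_y$ is at most $E(\bbI_{\{i\le N\}}\dtv(\pi_{T^{s_i}\om},\pi_y))$. Summing over $i$ and using Lemma \ref{lemgam}(iii), we get
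\begin{equation}\label{iid}
\dtv\big(\cL(Y_1,Y_2,\dots),\pi_y\times\pi_y\times\cdots\big)\le L\int_B\dtv(\pi_x,\pi_y)\,dP(x)\to0.
\end{equation}

\emph{Step 2. A uniform estimate for the missing words.} The number $N$ need not be independent of the $Y_i$, so we want an estimate valid for all its values at once. Let $F(i)$ be the proportion of the words of $\cW$ which do not appear among $Y_1,\dots,Y_i$, and let $f(i)=K^{-1}\sum_{w\in\cW}(1-\gam_w(y))^i$. Suppose first that the $Y_i$ are exactly i.i.d. with the law $\pi_y$. Then $EF(i)=f(i)$. The events that two given words are missing are negatively correlated, as $1-a-b\le(1-a)(1-b)$, and so $\operatorname{Var}F(i)\le1/(4K)$. For $1\le r\le J$ let $i_r$ be the largest $i$ with $f(i)\ge r/J$. Both $f$ and $F$ are nonincreasing, whence
\[
0\le\sup_{i\ge0}(f(i)-F(i))\le\frac1J+\sum_{r=1}^J|f(i_r)-F(i_r)|.
\]
The right hand side has expectation at most $3/(2J)$. By \eqref{iid}, for the actual sequence the supremum has expectation at most $3/(2J)+o(1)$. Also $f(i)\ge(1-\gam)^i\ge e^{-\gam i}-\gam$. Therefore
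\begin{equation}\label{upper}
Ee^{-\gam N}\le EF(N)+\frac2J+o(1).
\end{equation}

\emph{Step 3. Convexity.} Let $A_w=[w]\cap T^{-k}B=A_{n+k}^{wy}$. The word $w$ is missing from $Y_1,\dots,Y_N$ exactly when $N_{A_w}(L)=0$, so that
\[
EF(N)=\frac1K\sum_{w\in\cW}P\{\tau_{A_w}>L\}.
\]
By Lemma \ref{lemgam}(iii), $LP(A_w)\to\gam_w(y)/\gam>1-1/J$. Each value of $\tau_{A_w}$ has probability at most $P(A_w)$, so (c) yields $\limsup EF(N)\le e^{-1}+1/J$. Put $X=\gam N$. Then $EX\to1$ and, by \eqref{upper}, $\limsup Ee^{-X}\le e^{-1}+3/J$. From the inequality
\[
e^{-x}\ge e^{-1}\big(2-x+\tfrac12(1-x)_+^2\big)
\]
we obtain $\limsup E(1-X)_+^2\le6e/J$. Consequently
\[
\limsup D_B(1/\gam)=\limsup2E(1-X)_+\le2\sqrt{6e/J}.
\]
Since $J$ is arbitrary, the law of large numbers follows by \eqref{sub}.
\end{proof}

The next lemma takes the place of $\phi$-mixing. It says that the conditioning on a typical cylinder is forgotten after a bounded number of steps, up to a time shift which is small compared with $1/P(A)$.

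\begin{lemma}\label{lemforget}
Assume (d). For a.e. $\xi$ and every $\ve>0$ there is $k\geq1$ such that for all large $n$, for $A=A_n^\xi$ and for all $\Gam\in\cF$,
\begin{equation}\label{forget}
P_A(T^{-k}\Gam)\le P(\Gam^+)+\ve,\qquad\text{where }\ \Gam^+=\bigcup_{0\le j\le\ve/P(A)}T^{-j}\Gam.
\end{equation}
\end{lemma}
\begin{proof}
For each rational $\del>0$ choose $t_\del$ so that the set
\[
\Om_\del=\{y:\limsup_nD_{A_n^y}(t_\del)\le\del\}
\]
has positive measure. For a.e. $\xi$ the orbit of $\xi$ visits every $\Om_\del$ infinitely often, Lemma \ref{lemgam} applies at all of its points, and all $G_k(\xi)$ are positive. Given $\ve$, fix $\del<\ve/3$ and then $k$ with $T^k\xi\in\Om_\del$ and $G_k(\xi)\le\ve\del/t_\del$.

Write $A=[w]\cap T^{-k}B$, where $w=\xi_0\dots\xi_{k-1}$ and $B=A_{n-k}^{T^k\xi}$. Then $P_A(T^{-k}\Gam)=E(h\bbI_\Gam)$ with $h=\gam_w\bbI_B/P(A)$. By Lemma \ref{lemgam}(iii) at the point $T^k\xi$,
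\[
\frac{P(A)}{P(B)}=E_B\gam_w\to G_k(\xi)>0,\qquad
\Big\|h-\frac{\bbI_B}{P(B)}\Big\|_1=E_B\Big|\frac{\gam_w}{E_B\gam_w}-1\Big|\to0.
\]
Let $L=\lfloor\ve/P(A)\rfloor+1$. By invariance of $P$,
\begin{align*}
E(h\bbI_\Gam)&=\frac1L\sum_{j<L}E\big((h\bbI_\Gam)\circ T^j\big)
\le E\Big(\bbI_{\Gam^+}\frac1L\sum_{j<L}h\circ T^j\Big)\\
&\le P(\Gam^+)+\Big\|h-\frac{\bbI_B}{P(B)}\Big\|_1+E\Big|\frac{N_B(L)}{LP(B)}-1\Big|.
\end{align*}
Since $LP(B)\to\ve/G_k(\xi)\ge t_\del/\del$, the upper limit of the last term is at most $3\del<\ve$ by \eqref{sub}.
\end{proof}

\begin{proof}[Proof of (d)$\Rightarrow$(b)]
Apply \eqref{forget} to $\Gam=\{\sig_A\ge i\}$ and to its complement. With $r=\lfloor\ve/P(A)\rfloor$, the corresponding sets $\Gam^+$ lie in $\{\sig_A\ge i\}\cup\{\sig_A<r\}$ and in $\{\sig_A<i+r\}$. Hence $|P_A\{\sig_A\circ T^k\ge i\}-P\{\sig_A\ge i\}|\le2\ve$ for all $i$. For large $n$ we have $\tau_A=k+\sig_A\circ T^k$ on $A$. So the numbers $a_j=P\{\tau_A>j\}$ satisfy
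\[
|P_A\{\tau_A>j\}-a_j|\le2\ve+kP(A)\qquad(j\ge0).
\]
As in \cite{HSV}, the identity $a_{j+1}=a_j-P(A)P_A\{\tau_A>j\}$ now gives by induction $|a_j-(1-P(A))^j|\le2\ve+kP(A)$. This proves (b).
\end{proof}

\begin{proof}[Proof of (d)$\Rightarrow$(a)]
Fix a pair $(\xi,\eta)$ for which \eqref{sep} holds and such that (b), (d) and Lemma \ref{lemforget} apply to both points. It is enough to check the conditions of Lemma \ref{lemcrit} for $U=A_n^\xi$ and $V=A_m^\eta$ along any sequence with $n,m\to\infty$ and $\rho\to\rho_\infty$. Condition (iii) is given by (b) and (d). Let $A$ be $U$ or $V$, and let $\Gam=\{Z\in C\}$ with $C\subset\bbN$. By \eqref{Z} and \eqref{sep}, eventually $q_A(C)=P_A(T^{-k}\Gam)$, while $\Gam^+\subset\Gam\cup\{\sig_W<\lfloor\ve/P(A)\rfloor\}$. Thus \eqref{forget} shows that eventually
\[
\dtv(q_A,q)\le\ve+\ve P(W)/P(A).
\]
As $\ve$ is arbitrary, conditions (i) and (ii) follow.
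\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(b)]
Let $(\xi,\eta)$ satisfy \eqref{geo}. Given $\ve>0$, fix $U=A_n^\xi$ so that $\Del(U,V)\le\ve$ for $V=A_m^\eta$ and all large $m$. As $m\to\infty$ we have $\tau_V\to\infty$ in probability. By the ergodic theorem, the ratio of $\rho\Sig_{U,V}=\rho N_U(\tau_V)$ to $P(V)\tau_V$ then tends to one in probability. Since $\rho\to0$, a $\Geo(\rho)$ variable multiplied by $\rho$ is asymptotically standard exponential. Hence $\limsup_m|P\{P(V)\tau_V>t\}-e^{-t}|\le\ve$ for all $t>0$. So the exponential law holds at $\eta$, and Theorem \ref{thmeq} is proved.
\end{proof}

\section{Proof of Theorem \ref{thmrate}(i)}\label{sec6}

In both cases $P$ is $\al$-mixing. It is also noninvertible. Indeed, otherwise each $[a]$ would belong to every $\cF_{k,\infty}$ modulo null sets, so $P([a])(1-P([a]))\le\al(k)\to0$ and $P$ would be a point mass. In view of Lemma \ref{lemblock} and Theorem \ref{thmeq}, it suffices to show that for a.e. $\xi$ we have $nP(A_n^\xi)\to0$ and the sequence $A_n^\xi$ has no short returns.

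Very early returns are excluded by a well-known argument (cf. \cite{Ko}). Let $R_n(\om)=\tau_{A_n^\om}(\om)$. If $R_n(\om)=j$, then $\om_i=\om_{i+j}$ for $i<n$, so $j$ and $T^n\om$ determine $\om$. By \eqref{dis}, $P\{R_n=j,\ G_n\le e^{-cn}\}\le e^{-cn}$. Lemma \ref{lemgam}(i) and the Borel--Cantelli lemma show that the sets
\[
H_M=\{R_n\le n^2\text{ for some }n\ge M\}
\]
satisfy $P(H_M)\to0$. For a.e. $\xi\notin H_M$ and $A=A_n^\xi$, martingale convergence gives $P_A(H_M)\to0$, whence $P_A\{\tau_A>n^2\}\to1$. Since $E_A\tau_A=1/P(A)$ by Kac's formula, $P(A)=O(n^{-2})$.

Fix $\ve>0$ and call a cylinder $A$ of positive measure \emph{bad} if $P_A\{\tau_A\le\ve/P(A)\}>4\ve$. For $M\ge6$ let $\cB$ consist of the maximal sets among the bad cylinders of length at least $M$. They are disjoint, and their total measure $b_M$ is the probability that $A_n^\xi$ is bad for some $n\ge M$. We shall prove that
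\begin{equation}\label{mid}
\sum_{A\in\cB}P\big(A\cap\{|A|^2<\tau_A\le\ve/P(A)\}\big)\le3\ve b_M+r_M,\qquad\text{where }r_M\to0.
\end{equation}
Then $4\ve b_M\le P(H_M)+3\ve b_M+r_M$, and so $b_M\to0$. Letting $\ve$ run through the positive rationals completes the proof.

\emph{The weak Bernoulli case.} Pass to the two-sided stationary extension. By invariance, the left hand side of \eqref{mid} is at most the probability that some $A\in\cB$ occurs both at time $0$ and at a time $-j$ with $|A|^2<j\le\ve/P(A)$. This event depends only on $(\om_i)_{i\le-M}$ and $(\om_i)_{i\ge0}$. If these two sequences were independent, its probability would be at most $\sum_{A\in\cB}\ve P(A)=\ve b_M$. So \eqref{mid} holds with $r_M=\be(M)$.

\emph{The case $\sum\al(n)/n<\infty$.} We use a covariance inequality in Hilbert space (cf. \cite{DP}). Let $X,Y$ be bounded random vectors in a real Hilbert space which take countably many values and are measurable with respect to $\cF_{0,m}$ and $\cF_{m+s,\infty}$, respectively. Then
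\begin{equation}\label{groth}
|E\langle X,Y\rangle-\langle EX,EY\rangle|\le8\al(s)\sup\|X\|\sup\|Y\|.
\end{equation}
Indeed, the matrix $c_{xy}=P\{X=x,Y=y\}-P\{X=x\}P\{Y=y\}$ satisfies $|\sum c_{xy}u_xv_y|\le4\al(s)$ for all numbers $u_x,v_y\in[-1,1]$. By Grothendieck's inequality, replacing the products $u_xv_y$ by inner products of vectors from the unit ball increases such a bound by a factor less than $2$.

Let $s>M$ be a power of two and $\cB_s=\{A\in\cB:|A|\le s,\ 3sP(A)\le\ve\}$. Define $X,Y\in\ell^2(\cB_s)$ by letting $X_A$ and $Y_A$ be the indicators of a visit to $A$ during $[0,s)$ and during $[3s,7s)$, respectively. The members of $\cB_s$ are disjoint, so $\|X\|^2\le s$ and $\|Y\|^2\le4s$. Also, $X$ is $\cF_{0,2s}$-measurable and $Y$ is $\cF_{3s,\infty}$-measurable. The $s$ events $T^{-j}(A\cap\{3s\le\tau_A<6s\})$, $0\le j<s$, are disjoint and imply that $X_AY_A=1$. Hence by \eqref{groth},
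\begin{equation}\label{dyad}
\sum_{A\in\cB_s}P(A\cap\{3s\le\tau_A<6s\})\le\frac{E\langle X,Y\rangle}s\le4s\sum_{A\in\cB_s}P(A)^2+16\al(s).
\end{equation}
If $A\in\cB$ and $|A|^2<\tau_A\le\ve/P(A)$, then $3s\le\tau_A<6s$ for some power of two $s$. For this $s$ we have $M\le|A|\le|A|^2/6<s$ and $A\in\cB_s$. For a fixed $A$, the sum of $4sP(A)$ over all $s$ with $A\in\cB_s$ is at most $8\ve/3$. Summing \eqref{dyad} over $s$, we obtain \eqref{mid} with $r_M=16\sum_{2^i>M}\al(2^i)$. This tends to zero by Cauchy's condensation test. \qed

\section{Counterexamples}\label{sec7}

\subsection{Proof of Theorem \ref{thmrate}(ii)}
We may assume that $a(n)\le1$. In the process to be constructed, rare marks are repeated many times, but at distances so unpredictable that the mixing is not destroyed.

\emph{The process.} For $k\ge1$ let $p_k=2^{-k^2}$ and $n_k=k2^{k^2}$. The integers $K_k\ge2$ and $Q_k\ge1$ will be chosen later. Put
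\[
h_k(d)=\frac{a(K_kd)}{4K_k^3d}\,\bbI_{\{d>n_k\}},\quad
S_k(i)=\prod_{1\le d\le i}(1-h_k(d)),\quad \mu_k(d)=h_k(d)S_k(d-1).
\]
Since $a$ is monotone and $\sum a(n)/n=\infty$, we have $\sum_dh_k(d)=\infty$. So $\mu_k$ is a probability distribution on the integers $d>n_k$, with $\mu_k\{d>i\}=S_k(i)$.

A \emph{cluster} consists of a mark $(k,\ell)$, $1\le\ell\le Q_k$, together with $K_k$ integer sites $t_1<\dots<t_{K_k}$. We call $k$ its level. Take the Poisson process on the countable set of clusters with the intensity
\[
\lambda\{(k,\ell;t_1,\dots,t_{K_k})\}=\frac{p_k}{K_kQ_k}\prod_{i=1}^{K_k-1}\mu_k(t_{i+1}-t_i).
\]
Let $\om_t$ be the multiset of the marks of all clusters containing the site $t$. The number of marks of level $k$ in $\om_t$ is Poisson with mean $p_k$, so $\om_t$ is finite. Let $P$ be the law of $(\om_t)_{t\ge0}$. It is stationary, its alphabet is countable, and different levels are independent.

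\begin{lemma}\label{lemcor}
For any choice of $K_k,Q_k$ and any $n\geq1$, square integrable functions $F$ of $(\om_t)_{t\le0}$ and $F'$ of $(\om_t)_{t\ge n}$ satisfy
\[
|\operatorname{Cov}(F,F')|\le a(n)\sqrt{\operatorname{Var}F\operatorname{Var}F'}.
\]
In particular, $\al(n)\le a(n)$.
\end{lemma}
\begin{proof}
Let $H\subset L^2(\lambda)$ consist of the functions which depend only on the mark of a cluster and on its sites in $(-\infty,0]$, and which vanish when there are no such sites. Define $H'$ in the same way using $[n,\infty)$. By the Fock space representation \cite[Theorem 1.1]{LP}, square integrable functionals of a Poisson process satisfy
\[
\operatorname{Cov}(F,F')=\sum_{j\ge1}\frac1{j!}\langle F_j,F'_j\rangle_{L^2(\lambda^j)},
\]
where $F_j(c_1,\dots,c_j)$ is the expected $j$th order difference of $F$ under addition of the points $c_1,\dots,c_j$. In our case $F_j\in H^{\otimes j}$ and $F'_j\in(H')^{\otimes j}$. The norm of a tensor power of an operator is the power of its norm. So, by the Cauchy--Schwarz inequality and the same formula for the variances, it is enough to prove that
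\begin{equation}\label{angle}
\langle f,f'\rangle\le a(n)\|f\|\|f'\|\qquad\text{for nonnegative }f\in H,\ f'\in H'.
\end{equation}

Different marks give orthogonal subspaces. We therefore fix the mark, drop the index $k$, and omit the constant factor in $\lambda$. For $1\le r<K$ and $i\ge0$ let $f_r(i)$ be the mean of $f$ over the configurations of $r$ sites which end at $-i$ and have independent $\mu$-distributed gaps. Define $f'_{r'}(j)$ similarly, using $r'$ sites which start at $n+j$. A cluster whose $r$th site is $-i$ has no further sites in $(-\infty,0]$ with probability $S(i)$. So by Jensen's inequality, and symmetrically for $f'$,
\begin{equation}\label{norms}
\sum_{r,i}f_r(i)^2S(i)\le\|f\|^2,\qquad\sum_{r',j}f'_{r'}(j)^2S(j)\le\|f'\|^2.
\end{equation}
Let $d_1,d_2,\dots$ be independent with the law $\mu$, and put $d=n+i+j$. Then
\[
\langle f,f'\rangle\le\sum_{r+r'\le K}\sum_{i,j\geq0}f_r(i)f'_{r'}(j)\,w_{K-r-r'+1}(i,j),
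\]
where $w_l(i,j)$ is the probability that $d_1>i$, $d_l>j$ and $d_1+\dots+d_l=d$.

For $x\ge d/K$ we have $h(x)\le\bar h:=a(d)/(4K^2d)$. So $w_1(i,j)\le\bar hS(d-1)\le\bar h\sqrt{S(i)S(j)}$. If $2\le l\le K$, one of the $l$ gaps is at least $d/K$. Conditioning on the others, and using $\mu(x)\le h(x)S(i)$ for $x>i$ (and likewise for $j$), we get $w_l(i,j)\le l\bar hS(i)S(j)$. In all cases
\[
w_l(i,j)\le\frac{a(n)}{4K}\,\frac{\sqrt{S(i)S(j)}}{i+j+1}.
\]
By Hilbert's inequality, the matrix $(1/(i+j+1))_{i,j\ge0}$ has norm $\pi$ on $\ell^2$. The summation over $r,r'$ costs at most a factor $K$ by the Cauchy--Schwarz inequality. With \eqref{norms} this gives $\langle f,f'\rangle\le\frac\pi4a(n)\|f\|\|f'\|$, proving \eqref{angle}.
\end{proof}

\emph{Choice of the parameters.} Suppose that the levels below $k$ have been defined. Choose a finite set of words of length $n_k$ which, with probability at least $1-2^{-k}$, contains the word produced by these levels on $[0,n_k)$. Let $\cU_k$ be the family of cylinders given by the nonempty prefixes of these words. Put
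\[
\del_k=2^{-k}/\#\cU_k,\qquad K_k=k^2/\del_k,\qquad L_k=kQ_k/\del_k.
\]
Now $\mu_k$ is determined, and we take $Q_k$ so large that
\begin{equation}\label{choice}
K_k\sum_d\min(d,L_k)\mu_k(d)\le L_k,\qquad n_k+\sum_{j\le L_k}a(j)\le\frac{\del_kL_k}k.
\end{equation}
This is possible because both left hand sides are $o(L_k)$ as $Q_k\to\infty$. Let $\cV_k$ consist of the $Q_k\#\cU_k$ cylinders obtained from those in $\cU_k$ by adding one mark of level $k$ to the last letter.

\emph{Typical pairs.} The numbers of marks of level $k$ at the sites of $[0,n_k)$ are independent, as all gaps of this level exceed $n_k$. Each of the following events has probability summable in $k$:
\begin{itemize}
\item the interval $[0,n_k)$ contains no mark of level $k$, or it contains a mark of a higher level;
\item its first site carrying a mark of level $k$ carries more than one;
\item the word produced on it by the lower levels is outside the chosen set;
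\item the sequence lies in a member of $\cU_k$ of measure less than $\del_k$, or in a member of $\cV_k$ of measure less than $\del_k/Q_k$.
\end{itemize}
Under $P\times P$, the events that level $k$ appears in $\eta$ strictly earlier than in $\xi$ are independent for different $k$, and their probabilities tend to $1/2$. Let $n-1$ be the first site of $\eta$ carrying a mark of level $k$; it tends to infinity with $k$. By the two Borel--Cantelli lemmas, for a.e. $(\xi,\eta)$ there are infinitely many $k$ such that $n\le n_k$ and
\[
U=A_n^\xi\in\cU_k,\quad V=A_n^\eta\in\cV_k,\quad P(U)\ge\del_k,\quad P(V)\ge\del_k/Q_k=k/L_k.
\]

Fix such a $k$. The event $\{\tau_V\le L_k\}$ requires a cluster with a prescribed mark to meet a prescribed interval of $L_k$ sites. Taking the expected number of such clusters and using \eqref{choice}, we get
\[
P\{\tau_V\le L_k\}\le\frac{p_k}{K_kQ_k}\Big(L_k+(K_k-1)\sum_d\min(d,L_k)\mu_k(d)\Big)\le\frac2k.
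\]
By Lemma \ref{lemcor} and \eqref{choice},
\[
\operatorname{Var}N_U(L_k)\le2L_kP(U)\Big(n_k+\sum_{j\le L_k}a(j)\Big)\le\frac2k(L_kP(U))^2.
\]
So with probability at least $1-10/k$,
\[
\Sig_{U,V}\ge N_U(L_k)\ge\frac{L_kP(U)}2\ge\frac{kP(U)}{2P(V)}.
\]
The mean of $\Geo(\rho)$ is $P(U)/P(V)$, so this distribution gives mass at most $2/k$ to the same range of values. Thus $\Del(U,V)\ge1-12/k$. \qed

\subsection{Proof of Proposition \ref{propinv}}
For $k\ge0$ let $K_k=k+2$ and $b_k=K_k^{K_k^2}$. Let $c_k:\bbZ/b_k\bbZ\to\{1,\dots,K_k\}$ be a de Bruijn cycle, in which every word of length $K_k^2$ occurs exactly once. Consider the odometer $x\mapsto x+1$ on $\prod_k\{0,\dots,b_k-1\}$ with the Haar measure, which is ergodic, and discard the orbit of $0$. If $x_k$ is the first nonzero digit of $x$, assign to $x$ the letter $(k,x_k,c_{k+1}(x_{k+1}))$, said to be of level $k$. Let $P$ be the law of the sequence of letters of $x,x+1,x+2,\dots$.

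Let $k$ be the highest level among the first $n$ letters. There is no carry into the digit $k+1$ along $x,\dots,x+n-1$. So these letters are determined by $x_0,\dots,x_k$ and $c_{k+1}(x_{k+1})$. Conversely, a letter of level $k$ and its position determine these data. The cylinder of length $n$ around $x$ is therefore
\[
A=\{y:\ y_i=x_i\text{ for }i\le k,\ \ c_{k+1}(y_{k+1})=c_{k+1}(x_{k+1})\},
\]
and $k\to\infty$ as $n\to\infty$. Put $Q=b_0\cdots b_k$ and $K=K_{k+1}$, so that $P(A)=1/(KQ)$. An orbit has the required first $k+1$ digits once in every $Q$ steps, and each time the next digit grows by one. Hence
\[
P\{\tau_A>jQ\}=P_A\{\tau_A>jQ\}=(1-1/K)^j\qquad(j<K^2).
\]
Thus $P(A)\tau_A$ is asymptotically standard exponential both under $P$ and under $P_A$. In particular, (b) holds.

Now take two distinct points. Fix a cylinder $U$ around the first, long enough to exclude the second, and let $V$ shrink to the second. The set $U$ is a union of some number $r$ of residue classes modulo $Q'=Qb_{k+1}$. Let $\ell_1,\dots,\ell_r$ be the cyclic gaps between them. Eventually $V$ lies in a single class modulo $Q'$. Then $Z$ modulo $r$ is determined by the gap in which the orbit starts, and different gaps give different values. So $Z$ modulo $r$ takes its values with probabilities $\ell_i/Q'$. On the other hand, $\Geo(\rho)$ modulo $r$ tends to the uniform distribution as $\rho\to0$. Therefore
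\[
\liminf_m\Del(U,V)\ge\sum_{i=1}^r\Big(\frac1r-\frac{\ell_i}{Q'}\Big)_+=E_U(1-P(U)\tau_U)_+.
\]
As $n\to\infty$ the right hand side tends to $\int_0^1(1-t)e^{-t}dt=e^{-1}$. \qed

\section{Applications}\label{sec8}

\subsection{Gibbs--Markov systems}
For a mixing Gibbs--Markov map (see \cite[Section 9.1]{KY}) there are $C,c>0$ such that $\phi(n)\le Ce^{-cn}$ and
\[
P(A)\le Ce^{-cn},\qquad P(A\cap T^{-n}\Gam)\le CP(A)P(\Gam)
\]
for all cylinders $A$ of length $n$ and all $\Gam\in\cF$. Let $U,V$ be any two disjoint cylinders and $\ka=\ka_{U,V}\le\min(|U|,|V|)$. For $A,B\in\{U,V\}$ the probability $P(A\cap T^{-j}B)$ vanishes if $1\le j<\ka$, and it is at most $C^2e^{-c\min(j,|A|)}P(B)$ for all $j\geq1$. Summing over $j$ in \eqref{b2} with $g=\ka$, we obtain
\[
\Del(U,V)\le C'\ka e^{-c\ka},
\]
where $C'$ depends only on $C$ and $c$. This bound is uniform in the lengths and in the probabilities of the two cylinders.

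\subsection{Suspensions and Young towers}
The convergence statements of Theorems \ref{thmal}, \ref{thmeq} and \ref{thmrate}(i) remain true when the initial point is distributed according to any probability $\nu\ll P$. The argument is the one familiar from strong distributional convergence \cite{Z1}. By \eqref{Z}, the law of $Z$ under $\nu$ is within
\[
\nu\{\sig_W<L\}+\dtv\Big(\frac1L\sum_{j<L}\nu\circ T^{-j},P\Big)
\]
of $q$. The second term is small for large $L$ by the mean ergodic theorem in $L^1$, and for fixed $L$ the first one tends to zero with $P(W)$. Now consider a suspension with an integrable roof function $R$ and two sets which meet each column at most once and project onto $U$ and $V$. Outside the columns over $W$, their number of returns until the hazard is the value of $Z$ at the base point. Taking $d\nu=R\,dP/ER$, we obtain \cite[Theorem 2.11(i)]{KY} with convergence in total variation, for any base satisfying the conditions of Theorem \ref{thmeq} and with no relation between the lengths.

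\subsection{A probabilistic application}
A stationary irreducible aperiodic Markov chain on a countable state space is weak Bernoulli (see \cite{Br}), and so is any process obtained from it by applying a function to each state. By Theorem \ref{thmrate}(i), every nonconstant process of this kind satisfies \eqref{geo} for almost all pairs of paths. Neither the Doeblin condition used in \cite{KY,Ki} nor finiteness of the entropy is required.

\end{document}
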